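\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\CO}{\mathcal O}\newcommand{\CE}{\mathcal E}\newcommand{\CF}{\mathcal F}
\newcommand{\CQ}{\mathcal Q}\newcommand{\CH}{\mathcal H}\newcommand{\CW}{\mathcal W}
\newcommand{\cC}{\mathcal C}\newcommand{\CM}{\mathcal M}\newcommand{\CJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}\newcommand{\TT}{\mathbb T}\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\LL}{\mathbb L}
\newcommand{\BB}{\mathbb B}\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fj}{\mathfrak j}\newcommand{\fM}{\mathfrak M}\newcommand{\fW}{\mathfrak W}
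\newcommand{\bt}{\mathbf t}\newcommand{\eps}{\epsilon}\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Coherent cohomology in all Fontaine--Laffaille weights]
{The Taylor--Wiles method for coherent cohomology in all Fontaine--Laffaille weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atanasov and Harris proved that, in the minimal case, the integral coherent cohomology of a unitary Shimura variety is free over the localized Hecke algebra. They assume that the weight is sufficiently regular and that $p$ is large compared with the weight and the dimension. We prove their theorem for every weight in the Fontaine--Laffaille range, with no bound involving the dimension and no new hypothesis on the residual representation.

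The main step shows that, in this range, mod $p$ \'etale and coherent cohomology have the same Hecke eigenvalues with the same multiplicities, degree by degree. We also show that a residual representation with adequate image does not occur in \'etale cohomology below the middle degree, whether or not it is generic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

When the ramification is minimal, the Taylor--Wiles method shows that a localized Hecke algebra $\TT$ is a complete intersection and that the cohomology on which it acts is a free $\TT$-module. Harris \cite{H13} carried this out for the coherent cohomology of compact unitary Shimura varieties. Atanasov and Harris \cite{AH} treated all Shimura varieties $S_K$ attached to a hermitian space of dimension $n$ over a CM field $F$.

Both papers need the localized cohomology to be torsion-free and to lie in one degree, and both obtain this from the vanishing theorems of Lan and Suh \cite{LS1,LS2}. The weight $\mu=(\mu_\tau)$ must then be sufficiently regular, and $p$ must exceed $d=\dim S_K$ plus the sum of the sizes of the $\mu_\tau$. The Galois side of the argument asks only for the Fontaine--Laffaille condition
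\begin{equation}\tag{FL}
\mu_{\tau,1}-\mu_{\tau,n}+n-1\le p-2\qquad\text{for each embedding }\tau .
\end{equation}
The purpose of this paper is to show that (FL) is enough. We prove that
\begin{itemize}
\item under (FL), the mod $p$ \'etale cohomology of weight $\mu$ and the sum of the corresponding coherent cohomology groups have the same semisimplification as Hecke modules (Theorem \ref{comparison});
\item if $p>n$ and $\bar\rho$ has adequate image, then $\bar\rho$ does not occur in the mod $p$ \'etale cohomology of $S_K$ below degree $d$ (Theorem \ref{vanishing});
\item the main theorem of \cite{AH} is true with all the Lan--Suh conditions deleted (Theorem \ref{TW}), and so are its consequences for topological and de Rham cohomology (Corollary \ref{BdR}).
\end{itemize}
For example, if the signature is $(2,2)$ at every real place, then the weight $\mu=0$ is allowed for $p\ge5$, whatever the degree of $F$. In \cite{AH} this weight is excluded for every $p$, and no weight is allowed unless $p>2[F:\QQ]$. We keep the hypotheses of adequacy and minimality.

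There are two difficulties. The first is to pass from \'etale to coherent cohomology. The integral comparison theorems of Fontaine--Messing and Faltings \cite{Fa} require the Hodge weights of the \emph{cohomology} to lie in an interval of length $p-2$, and this brings back the dimension. Beyond that range prismatic cohomology \cite{BMS,BS} only bounds \'etale cohomology above by de Rham cohomology, which is the wrong direction here. Ortiz \cite{Or} discusses this inequality for Shimura varieties and conjectures that the two theories have the same Serre weights.

The defect in the inequality is the torsion in a complex over $\bar\FF_p[[\eps]]$. Frobenius multiplies the exponents of this torsion by $p$, and in low degrees this is known to force it to vanish \cite{Min,LL}. We make the argument work in every degree by using, in place of one Nygaard filtration, one for each weight in the lowest alcove. These filtrations are transported to the given weight by translation functors. Together they show that Frobenius multiplies the smallest exponent by at most $p-1$. The translation functors are realized by Jucys--Murphy operators, corrected by a homotopy modelled on the Casselman--Osborne lemma.

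The second difficulty is that the vanishing theorems of Caraiani--Scholze, Koshikawa, Hamann--Lee and Yang--Zhu \cite{CS,Ko,HL,YZ} assume $\bar\rho$ to be generic at all places above some rational prime. To avoid adding this hypothesis, we use their method only to produce Hecke operators that annihilate the unwanted cohomology at all levels. An annihilation statement of this kind appears in work of A'Campo, Hevesi, Thorne and Whitmore \cite{AHTW}. Each such operator slows the growth of the cohomology at Taylor--Wiles level, and enough of them contradict a lower bound for that growth.

Sections \ref{shimura} and \ref{hecke} fix notation and state the two theorems on cohomology. Sections \ref{diamond}--\ref{consequences} apply the Taylor--Wiles method. The two theorems are proved in Sections \ref{proofvanishing} and \ref{proofcomparison}; the latter is independent of the material on Galois representations. An appendix constructs the local rings and modules that it uses.

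\subsection*{Conventions}
Let $F^+$ be the maximal totally real subfield of $F$, let $n\ge2$, and write $\Gamma_E$ for the absolute Galois group of a field $E$. As in \cite{AH}, $p$ is an odd prime unramified in $F$, and the places of $F^+$ above $p$ split in $F$. We let $\CO$ be a sufficiently large $p$-adic integer ring, with uniformizer $\varpi$ and residue field $k$. Put $\FF=\bar k$ and $W=W(\FF)$.

\section{Unitary Shimura varieties}\label{shimura}

\subsection{Automorphic vector bundles}
Let $V$ be a hermitian space of dimension $n$ over $F$, of any signatures, and let $G$ be its group of similitudes with rational multiplier. Let $S_K$ be the Shimura variety of neat level $K=\prod K_\ell$, and $d$ its dimension. Choose a place of $F$ above each $p$-adic place of $F^+$, and let $\Sigma$ be the set of embeddings $F\to W[1/p]$ that induce these places. The Frobenius $\sigma$ permutes $\Sigma$, and $G_\CO=\mathbb G_m\times\prod_{\tau\in\Sigma}GL(n)$.

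When $K_p$ is hyperspecial, let $X=X_K$ be a smooth projective toroidal compactification of the integral model, with simple normal crossings boundary \cite{Lan}. Let $\Omega$ be its sheaf of logarithmic differentials. Let $\CH$ be the canonical extension of $H^1_{dR}$ of the universal abelian scheme. We normalize the factor of $G_\CO$ indexed by $\tau$ so that its standard representation corresponds to the summand $\CH_\tau$. Write $\CF_\tau\subset\CH_\tau$ for the Hodge subbundle, of rank $r_\tau$, and $\CQ_\tau=\CH_\tau/\CF_\tau$, of rank $s_\tau$. The Kodaira--Spencer map gives an isomorphism \cite[Theorem 6.4.1.1]{Lan}
\begin{equation}\label{KS}
\Omega\simeq\bigoplus_{\tau\in\Sigma}\mathcal Hom(\CQ_\tau,\CF_\tau).
\end{equation}

A weight is an element $\mu\in(\ZZ^n)^\Sigma$. We ignore the similitude character, since the Hecke operators used below have multiplier $1$. Let $\eta$ be the weight with all components $(0,-1,\dots,1-n)$. For $\mu$ dominant, $V_\mu$ denotes the dual Weyl module of highest weight $\mu$, and also the associated local system on $S_K$.

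We index Kostant representatives by families $I=(I_\tau)$ of subsets $I_\tau\subset\{1,\dots,n\}$ with $|I_\tau|=r_\tau$. For $z\in(\mathbb R^n)^\Sigma$ put
\[
z(I)=\sum_\tau\sum_{a\in I_\tau}z_{\tau,a},\qquad \deg I=\eta(I)-\min_{I'}\eta(I'),\qquad i_0(I)=d-\deg I .
\]
For each $\tau$, list first the entries of $\mu_\tau+\eta_\tau$ with index outside $I_\tau$ and then those with index in $I_\tau$, each in decreasing order, and subtract $\eta_\tau$. The result is a dominant weight of $\prod_\tau GL(\CQ_\tau)\times GL(\CF_\tau)$. Let $\CE_I(\mu)$ be the associated vector bundle on $X$. These are the bundles $\CE_w(\mu)^{\rm can}$ of \cite{AH}, and $\CE_I(\mu)$ lies in degree $\deg I$ of the dual BGG complex.

\begin{defn}
A dominant weight $\mu$ is \emph{Fontaine--Laffaille} if it satisfies (FL). Such a weight exists if and only if $p>n$.
\end{defn}

\subsection{Change of level}

\begin{lem}\label{kummer}
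Let $K'\subset K$ have the same hyperspecial component at $p$, and let $X'$ be the normalization of $X_K$ in $S_{K'}$. Then $X'\to X_K$ is finite, flat and Kummer \'etale. It is \'etale if $K'$ is normal in $K$ of $p$-power index. A smooth toroidal compactification $f:X_{K'}\to X'$ is log \'etale over $X'$ and satisfies $Rf_*\CO=\CO$.
\end{lem}

\begin{proof}
The generic points of the boundary have characteristic zero. By Abhyankar's lemma \cite[XIII, 5.2--5.3]{SGA1} the cover is therefore Kummer, with inertia groups of order prime to $p$. This proves the first two assertions. The map $f$ is \'etale locally a toric subdivision \cite[\S6.4.3]{Lan}, which gives the last.
\end{proof}

\section{Hecke algebras and localized cohomology}\label{hecke}

\subsection{Galois representations}
Let $S$ be a finite set of places of $F^+$ containing those above $p$ and above the primes at which $F$, $G$ or $K$ is ramified. Let $\TT^S$ be the $\CO$-algebra generated by the usual operators $T_{w,1},\dots,T_{w,n}^{\pm1}$ at the split places outside $S$. Fix an absolutely irreducible $\bar\rho:\Gamma_F\to GL(n,k)$, unramified outside $S$, with $\bar\rho^c\simeq\bar\rho^\vee(1-n)$. It extends to $\bar r:\Gamma_{F^+}\to\mathcal G_n(k)$, in the notation of \cite{CHT}, and defines a maximal ideal $\fm\subset\TT^S$. We call $\bar\rho$ \emph{adequate} if $\bar\rho(\Gamma_{F(\zeta_p)})$ is adequate in the sense of \cite{Th}.

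We use three known results. The first two are also the inputs to \cite[\S4]{AH}.

\begin{itemize}
\item[(G)] Let $\pi$ be a cuspidal representation of $G$ with regular integral infinitesimal character, whose Hecke eigenvalues are congruent to $\fm$. Then its base change to $GL(n)_F$ is cuspidal, and $\pi$ has a Galois representation $r_\pi$ lifting $\bar r$. This is unramified away from $p$ wherever $G$ and $\pi$ are, and satisfies local-global compatibility at the split places prime to $p$. If $\pi_p$ is unramified, it is crystalline with Hodge--Tate weights given by the infinitesimal character.
\item[(B)] Every eigensystem in the boundary coherent cohomology of $X$ has a reducible Galois representation \cite[\S2.2]{AH}. Thus canonical and subcanonical extensions have the same cohomology after localization at $\fm$.
\item[(S)] Let $K^p$ be sufficiently small, let $K_p$ be arbitrary, and let $\TT'$ be a commutative algebra of prime-to-$p$ Hecke operators of multiplier $1$. There is a finite-dimensional $\TT'$-stable space of holomorphic cusp forms, of tame level $K^p$ and large scalar weights, whose annihilator $\fj\subset\TT'$ satisfies $\fj^{2d+1}H^*_c(S_K,k)=0$.
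\end{itemize}

Here is how (S) follows from \cite[Theorem IV.3.1]{Sch}. The space $S_K(\mathbb C)$ is a finite union of locally symmetric spaces for the unitary group. Scholze's theorem says that each finite subset of their completed cohomology $\widetilde H^b_c$ is killed by such an ideal $\fj$. The groups $H^a(K_p,\widetilde H_c^b)$ are finite, so the same holds for them, and one applies the Hochschild--Serre spectral sequence.

\subsection{Concentration in one degree}
The proofs of the next two theorems are postponed to \S\ref{proofcomparison} and \S\ref{proofvanishing} respectively.

\begin{thm}\label{comparison}
Let $K_p$ be hyperspecial and let $\mu$ be Fontaine--Laffaille. For every $i$, the $\TT^S$-modules
\[
H^i(S_K,V_\mu\otimes k)\qquad\text{and}\qquad\bigoplus_I H^{i-\deg I}(X_k,\CE_I(\mu))
\]
have the same semisimplification.
\end{thm}

\begin{thm}\label{vanishing}
Suppose that $p>n$ and that $\bar\rho$ is adequate. Let $K$ be neat, and let $\mathcal V$ be the local system attached to a finite-dimensional smooth $k$-representation of $K_p$. Then $H^i(S_K,\mathcal V)_\fm=0$ for $i<d$.
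\end{thm}

\begin{prop}\label{torsionfree}
Let $K_p$ be hyperspecial, $\mu$ Fontaine--Laffaille and $\bar\rho$ adequate. Then $H^*(X,\CE_I(\mu))_\fm$ is $\CO$-free and concentrated in degree $i_0(I)$, and $H^*(S_K,V_\mu)_\fm$ is $\CO$-free and concentrated in degree $d$.
\end{prop}

\begin{proof}
The two theorems give $H^j(X_k,\CE_I(\mu))_\fm=0$ for $j<i_0(I)$. We have $\CE_I(\mu)^\vee\otimes\Omega^d=\CE_{I^*}(\mu^*)$, where $\mu^*$ is the dual weight and $\deg I^*=d-\deg I$. The weight $\mu^*$ is Fontaine--Laffaille and the dual of $\bar\rho$ is adequate. By Serre duality, the localized cohomology of the subcanonical extension therefore vanishes for $j>i_0(I)$. By (B), so does that of $\CE_I(\mu)$. Theorem \ref{comparison} now shows that $H^*(S_K,V_\mu\otimes k)_\fm$ lies in degree $d$. The integral statements follow from the long exact sequence for multiplication by $\varpi$.
\end{proof}

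\section{Taylor--Wiles primes and diamond operators}\label{diamond}

Assume that $p>n$ and that $\bar\rho$ is adequate. We use the auxiliary levels of \cite{Th}. A \emph{Taylor--Wiles set of level $N$} is a finite set $Q$ of places $v\notin S$ that split in $F$, have degree one and distinct residue characteristics, and satisfy $\mathbf Nv\equiv1\pmod{p^N}$. Each $v$ comes with an eigenvalue $\bar\alpha_v$ of $\bar\rho(\Frob_v)$, of multiplicity $n_v$, on whose generalized eigenspace Frobenius is semisimple.

Let $K_0(Q)\subset K$ be parahoric of type $(n-n_v,n_v)$ at each $v\in Q$. The determinants of the second blocks map it onto the maximal $p$-quotient $\Delta_Q$ of $\prod_{v\in Q}k(v)^\times$; let $K_1(Q)$ be the kernel. Let $\TT_Q$ be the commutative algebra generated by $\TT^{S\cup Q}$, by $\Delta_Q$, and by the standard operators $U_{v,j}$, $1\le j\le n_v$, of the second blocks. Let $\fm_Q$ be its maximal ideal above $\fm$ that contains the elements $U_{v,j}-\binom{n_v}{j}\bar\alpha_v^j$.

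\begin{lem}\label{level}
Let $H(K)$ denote $H_c^*(S_K,k)$, or one of the modules $H^*(X_K,\CE_I(\mu))$ and $H^*(S_K,V_\mu)$ of Proposition \ref{torsionfree}. Then $H(K)_\fm\simeq H(K_0(Q))_{\fm_Q}$.
\end{lem}

\begin{proof}
We may treat one place at a time and, by Proposition \ref{torsionfree}, work modulo $\varpi$. Let $M$ be the cohomology at Iwahori level at $v$, localized at $\fm$. As $\mathbf Nv=1$ in $k$, it is a module over $k[\ZZ^n\rtimes\mathfrak S_n]$. As $p>n$, the cohomology at hyperspecial and at parahoric level is obtained by taking invariants under $\mathfrak S_n$ and under $\mathfrak S'=\mathfrak S_{n-n_v}\times\mathfrak S_{n_v}$. The operator $U_{v,j}$ acts as the $j$th elementary symmetric function of the last $n_v$ variables.

By (G) and (S), $M$ is the sum of its generalized eigenspaces $M_\chi$ for $\ZZ^n$, where $\chi$ runs over the orderings of the eigenvalues of $\bar\rho(\Frob_v)$. Localization at $\fm_Q$ keeps the $\chi$ whose last $n_v$ entries equal $\bar\alpha_v$. These form one $\mathfrak S'$-orbit, and their stabilizers in $\mathfrak S_n$ lie in $\mathfrak S'$. Both sides thus project isomorphically to $M_\chi^{\mathrm{Stab}(\chi)}$.
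\end{proof}

At $v\in Q$ one allows the lifts $s\oplus\psi$ in which $s$ is unramified, $\psi$ lifts the $\bar\alpha_v$-eigenspace, and inertia acts on $\psi$ by scalars. The scalars make the resulting deformation rings into $\CO[\Delta_Q]$-algebras. By \cite[Proposition 5.12]{Th}, if $\pi$ is as in (G) and $(\pi^{K_1(Q)})_{\fm_Q}\neq0$, then $r_\pi$ has this form, and $\Delta_Q$ acts on these vectors by the same scalars.

Let $\cL=(L_v)$ be a system of local conditions for $\ad\bar r=\mathfrak{gl}_n$, and put
\[
c(\cL)=\sum_v\bigl(\dim L_v-\dim H^0(\Gamma_{F_v^+},\ad\bar r)\bigr),
\]
the sum running over all places. Let $\cL_Q$ be obtained by allowing the above lifts at $Q$. By \cite[Proposition 4.4]{Th} (see also \cite[\S7]{Th2}), Taylor--Wiles places can be chosen to kill the dual Selmer group. With the Greenberg--Wiles formula this gives:

\begin{lem}\label{primes}
For every sufficiently large $g$ and every $N$, there is a Taylor--Wiles set $Q$ of level $N$ and cardinality $g$, avoiding any given finite set of places, with $\dim H^1_{\cL_Q}(\ad\bar r)=g+c(\cL)$.
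\end{lem}

\section{The Taylor--Wiles argument}

Let $K_p$ be hyperspecial. To include the type data of \cite{AH}, let $K^+$ be a compact open group that contains $K$ as a normal subgroup of index prime to $p$ and agrees with it at $p$ and outside $S$. Let $Y$ be an $\CO$-lattice with an action of $K^+/K$, and put
\[
H_I=\Hom_{K^+}\bigl(Y,H^{i_0(I)}(X_K,\CE_I(\mu))\bigr)_\fm .
\]
We say that the level is \emph{minimal} if, for each $v\in S$ prime to $p$, we are given a local deformation problem $\mathcal D_v$ with two properties. Its tangent space satisfies $\dim L_v=\dim H^0(\Gamma_{F_v^+},\ad\bar r)$, and it contains the restriction of $r_\pi$ for every $\pi$ as in (G) whose component at $S$ meets the type $Y$. This is the minimality condition of \cite{AH}; it includes the places where their problem is unrestricted and minimal. Let $R$ be the universal ring for deformations of $\bar r$ with fixed multiplier that are unramified outside $S$, lie in the $\mathcal D_v$, and are Fontaine--Laffaille of weight $\mu$ above $p$.

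\begin{thm}\label{TW}
Let $\mu$ be any Fontaine--Laffaille weight. Suppose that $\bar\rho$ is adequate, that the level is minimal, and that $H_I\ne0$. Let $\TT$ be the image of $\TT^S$ in $\End(H_I)$. Then the classifying map $R\to\TT$ is an isomorphism, $\TT$ is a local complete intersection, and $H_I$ is a free $\TT$-module.
\end{thm}

\begin{proof}
Let $\cL$ be the system of tangent spaces of the deformation problem. A place $v\mid p$ contributes $[F_v^+:\QQ_p]\,n(n-1)/2$ to $c(\cL)$ \cite[\S2.4.1]{CHT}. A real place contributes at most $-n(n-1)/2$, and the other places contribute $0$. So $c(\cL)\le0$. By Lemma \ref{primes} there is a $g$ and, for each $N$, a set $Q$ of level $N$ and cardinality $g$ whose deformation ring $R_Q$ is generated over $\CO$ by $g$ elements.

Define $H_Q$ like $H_I$, with $K_1(Q)$ and $\fm_Q$ in place of $K$ and $\fm$. It is torsion-free by Proposition \ref{torsionfree}. By (B) it consists of interior classes, so that, as in \cite{AH}, $H_Q[1/p]$ is spanned by representations $\pi$ as in (G). Since $\bar\rho$ is absolutely irreducible, the $r_\pi$ make $H_Q$ an $R_Q$-module, compatibly with $\Delta_Q$ (cf.\ \cite[Proposition 3.4.4]{CHT}). For $Q=\emptyset$ this gives the surjection $R\to\TT$.

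By Lemma \ref{kummer} we may choose $X_{K_1(Q)}\to X_{K_0(Q)}$ to be an \'etale $\Delta_Q$-cover. By Nakajima's theorem, in the form of \cite[\S3.1]{AH}, its cohomology is a perfect complex over $\CO[\Delta_Q]$. The localized complex has torsion-free cohomology in a single degree, and $\Hom_{K^+}(Y,-)$ is exact. Hence $H_Q$ is free over $\CO[\Delta_Q]$. Its coinvariants are isomorphic to its invariants, and so to $H_I$ by Lemma \ref{level}.

Diamond's criterion \cite[Theorem 2.1]{Di} now shows that $R/\varpi$ is an Artinian complete intersection and that $H_I/\varpi$ is free over it. Since $H_I$ is $\CO$-free, a basis lifts to a basis of $H_I$ over $R$. Thus $R$ is $\CO$-flat and acts faithfully, and the theorem follows.
\end{proof}

\begin{rmk}
The bound $p-2$ cannot be replaced by $p-1$ in the classical analogue. If $\bar\rho$ comes from a mod $p$ eigenform $f$ of weight one, then $f(q^p)$ and the product of $f$ with the Hasse invariant are independent forms of weight $p$ killed by $\fm$. At minimal level the module of cusp forms has generic rank one, so it cannot be free over a Gorenstein ring $\TT$.
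\end{rmk}

\section{Consequences for topological and de Rham cohomology}\label{consequences}

\begin{cor}\label{BdR}
Under the hypotheses of Theorem \ref{TW}, the $Y$-parts of $H^*(S_K,V_\mu)_\fm$ and of $H^*_{dR,\log}(X,V_\mu)_\fm$ are concentrated in degree $d$ and free over $R$, and $R$ is the Hecke algebra of each. In particular, hermitian spaces that lead to the same deformation problem have the same Hecke algebra, whatever their signatures.
\end{cor}

\begin{proof}
For topological cohomology, repeat the proof of Theorem \ref{TW} using the second half of Proposition \ref{torsionfree}. The weight $\mu$ lies in the lowest alcove, so the dual BGG complex computes de Rham cohomology integrally \cite{LP}. By Proposition \ref{torsionfree} the localized de Rham cohomology therefore lies in degree $d$ and is a successive extension of the modules $H_{I'}$. It is torsion-free, so by comparison in characteristic zero its Hecke algebra is $R$. Each $H_{I'}$ is free over $R$, possibly of rank zero.
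\end{proof}

\section{Proof of Theorem \ref{vanishing}}\label{proofvanishing}

By the Hochschild--Serre spectral sequence and Poincar\'e duality, it suffices to prove that $H^i_c(S_K,k)_\fm=0$ for $i>d$ when $K$ is sufficiently small. The eigensystems in $H^0$ are reducible, so we may assume $d\ge2$. The boundary of the minimal compactification is then empty or has codimension $[F^+:\QQ](n-1)\ge2$.

\subsection{An annihilator that does not depend on the level}
Let $\ell\neq p$ split completely in $F$. Write $\alpha_{v,1},\dots,\alpha_{v,n}$ for the Satake parameters at a place $v\mid\ell$ of $F^+$, and let $D_\ell$ be the Hecke operator
\[
D_\ell=\prod_{v\mid\ell}\prod_{a\ne b}(\alpha_{v,a}-\ell\alpha_{v,b}).
\]

\begin{lem}\label{annihilator}
There is an integer $e_\ell$ such that $D_\ell^{e_\ell}$ kills $H^i_c(S_{K'},k)$ for all $i>d$ and all sufficiently small $K'$ that are hyperspecial at $\ell$.
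\end{lem}

\begin{proof}
We use Mantovan's formula in the form proved by Hamann and Lee \cite{HL}. The compactly supported cohomology at infinite level at $\ell$ has a $G(\QQ_\ell)$-equivariant filtration indexed by the Newton strata $b$. Up to shifts and twists, its graded pieces are
\[
R\Gamma_c(\mathrm{RZ}_{b,\infty},\FF)\otimes^L_{J_b(\QQ_\ell)}V_b .
\]
Here $\mathrm{RZ}_{b,\infty}$ is the Rapoport--Zink tower and $V_b$ is the partially compactly supported cohomology of an Igusa variety. For ordinary $b$ the piece is parabolically induced from $V_b$, which lies in degrees $\le d$ by Artin vanishing \cite{HL}.

Take derived coinvariants under $K'_\ell$. This gives a Hecke-equivariant filtration of $R\Gamma_c(S_{K'},\FF)$ whose ordinary piece still lies in degrees $\le d$. In the other pieces the tower is replaced by the space $\mathrm{RZ}_b$ of hyperspecial level.

For $b$ not ordinary, $J_b$ is not quasi-split. By \cite[Theorem 1.1]{Ko}, $H_c^*(\mathrm{RZ}_b,\FF)$ then vanishes at every maximal ideal of the spherical Hecke algebra that does not contain $D_\ell$. So $D_\ell$ is locally nilpotent on it. This cohomology is finitely generated over $J_b(\QQ_\ell)$ \cite[\S4]{Ko} and lies in finitely many degrees. Hence a power of $D_\ell$ is zero on $R\Gamma_c(\mathrm{RZ}_b,\FF)$ in the derived category of $J_b(\QQ_\ell)$-modules. This power does not depend on $V_b$, and the lemma follows.
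\end{proof}

\subsection{Growth at Taylor--Wiles level}
Suppose that the largest $i$ with $H^i_c(S_K,k)_\fm\ne0$ exceeds $d$. Let $b=\dim H^*_c(S_K,k)_\fm$. Consider deformations with no condition at the places in $S$, and let $c$ be the corresponding number $c(\cL)$. Choose $t>b+c$ primes $\ell_1,\dots,\ell_t$, not below $S$, that split completely in the extension of $F$ cut out by $\bar\rho$. Let $A$ be the set of places of $F^+$ above them.

Apply Lemma \ref{primes} with the condition $L_v=0$ added at $v\in A$. We obtain a fixed $g\ge b$ and, for each $N$, a set $Q$ whose Selmer group has dimension $g+c-n^2|A|$. Let $R_Q$ be the reduction modulo $\varpi$ of the deformation ring that is unrestricted at $S$, unramified at $A$, and of Taylor--Wiles type at $Q$. Let $\rho_Q$ represent the universal deformation. The Selmer group is the tangent space of the quotient of $R_Q$ by the entries of the matrices $\rho_Q(\Frob_v)-1$, $v\in A$. So there is a surjection $k[[x_1,\dots,x_{g+c}]]\to R_Q$ that sends the first $n^2|A|$ variables to these entries.

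Each $D_{\ell_j}$ is given by a nonzero polynomial in these variables, and different $j$ involve disjoint sets of variables. Thus
\[
\bar R=k[[x_1,\dots,x_{g+c}]]\big/\bigl(D_{\ell_1}^{e_{\ell_1}},\dots,D_{\ell_t}^{e_{\ell_t}}\bigr)
\]
has dimension at most $g+c-t$, and it does not depend on $N$.

Let $\fn$ be the augmentation ideal of $k[\Delta_Q]$, and put $M=H_c^i(S_{K_1(Q)},k)_{\fm_Q}$. We bound $\dim M/\fn^jM$ in two ways for $j\le p^N$.

By Lemma \ref{level}, the localized complex at level $K_1(Q)$ is represented by a minimal complex of free $k[\Delta_Q]$-modules of total rank $b$, with top degree $i$. So $M$ has at most $b$ generators, and it surjects onto the quotient of $k[\Delta_Q]$ by at most $b$ elements of $\fn$. Modulo $\fn^j$ the group ring agrees with a power series ring in $g$ variables, in which such a quotient has dimension at least $g-b$. Therefore
\begin{equation}\label{lower}
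\dim M/\fn^jM\ge\binom{j-1+g-b}{g-b}.
\end{equation}

Let $T$ be the image of $\TT_Q$ in $\End(M)$. By (S), (G) and \S\ref{diamond}, there is an ideal $\fj\subset T$ with $\fj^{2d+1}=0$ and a $k[\Delta_Q]$-algebra map $R_Q\to T/\fj$ matching Frobenius and Hecke polynomials. Fix a power $f\ge2d+1$ of $|k|$. Then $x\mapsto x^f$ is a $k$-algebra map $T/\fj\to T$. By Lemma \ref{annihilator}, the composite makes $M$ an $\bar R$-module.

The submodule $\fm_{\bar R}M$ contains $(\delta-1)^fM$ for all $\delta\in\Delta_Q$, so $M$ has at most $bf^g$ generators over $\bar R$. Also $\fm_{\bar R}^bM\subset\fn M$, since $\dim M/\fn M\le b$. Hence
\[
\dim M/\fn^jM\le bf^g\dim\bar R/\fm_{\bar R}^{bj}=O(j^{g+c-t}),
\]
with a constant independent of $N$. As $g+c-t<g-b$, this contradicts \eqref{lower} for large $j$ and $N$. \qed

\section{Proof of Theorem \ref{comparison}}\label{proofcomparison}

We view $X$ over $W$, and in this section all vector bundles are restricted to $X_\FF$. Let $\LL$ be the first \'etale cohomology of the universal abelian scheme with coefficients in $\FF_p$, viewed as a Kummer \'etale local system on the generic fibre of $X$. Let $\LL_\tau$ be the $\tau$-part of $\LL\otimes\FF$. Put $\Lambda=\FF[[\eps]]$ and $u=\eps^{p-1}$, and normalize valuations so that $u$ has valuation $1$. Let $\varphi$ denote the $p$th power map. Let $C$ be a completed algebraic closure of $W[1/p]$, and embed $\Lambda$ in $C^\flat$ by $1+\eps\mapsto(\zeta_p,\zeta_{p^2},\dots)$.

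\subsection{Complexes with several valuations}
Fix $m\ge0$. For $\nu=(\nu_0,\dots,\nu_m)\in\ZZ_{\ge0}^{m+1}$ and $-1\le l\le m$, put $|\nu|_l=\nu_0+\dots+\nu_l$, so that $|\nu|_{-1}=0$. For a graded $\FF$-vector space $M=\bigoplus M_\nu$, define
\[
\widehat M=\prod_{\nu,\ a\ge0}M_\nu\eps^a,\qquad v_l\Bigl(\sum x_{\nu,a}\eps^a\Bigr)=\min\Bigl\{\tfrac a{p-1}+|\nu|_l:x_{\nu,a}\ne0\Bigr\}.
\]
Let $\widehat M^{(l)}$ be the $\eps$-adic completion of the lattice $\{v_l\ge0\}$ in $\widehat M[1/\eps]$.

Call a $\Lambda$-linear map $\widehat M\to\widehat{M'}$ \emph{admissible} if it decreases none of the $v_l$. Since $v_m$ defines the product topology, such a map is determined by its components $M_\nu\to M'_{\nu'}\eps^a$. Admissibility means that each nonzero component satisfies
\begin{equation}\label{adm}
\tfrac a{p-1}+|\nu'|_l-|\nu|_l\ge0\qquad(-1\le l\le m).
\end{equation}
The \emph{symbol} of the map is the graded map $M\to M'$ formed by the components with $a=0$ and $\nu=\nu'$. These are exactly the components for which all the inequalities are equalities, so the symbol respects composition. For any other component, the sum over $l$ of the left sides of \eqref{adm} is at least $1/(p-1)$. So power series in an endomorphism with zero symbol converge, and an admissible map with invertible symbol has an admissible inverse.

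\begin{lem}\label{perturb}
Let $(\widehat M,\dd)$ be a bounded complex with admissible differential, and let $H$ be the cohomology of its symbol $\bar\dd$. It is admissibly homotopy equivalent to a complex $(\widehat H,\dd')$ in which $\dd'$ has zero symbol, by maps whose symbols induce the identity of $H$. An admissible chain map whose symbol is a quasi-isomorphism is an admissible homotopy equivalence.
\end{lem}

\begin{proof}
Choose a graded contraction of $(M,\bar\dd)$ onto $H$ and apply the homological perturbation lemma to $\dd-\bar\dd$. The series involved converge because $\dd-\bar\dd$ has zero symbol. A map as in the last sentence induces a map of the models with invertible symbol.
\end{proof}

\subsection{Local coordinates}
We also allow log schemes that are log \'etale over $X$. A \emph{frame} on an open set is a family of $d$ sections $T_i$ of the group completion of the log structure such that the $\dlog T_i$ form a basis of $\Omega$. It is \emph{standard} if the $T_i$ are \'etale coordinates, some of which define the boundary components while the others are units.

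Identify $\Lambda/u$ with $W[\zeta_p]/p$ by $\eps=\pi:=\zeta_p-1$. The series $L(Z)=\pi^{-1}\log(1+\pi Z)$ has integral coefficients tending to zero, so it reduces to a polynomial over $\Lambda/u$. Fix $\lambda\in\Lambda[Z]$ with $\lambda(0)=1$ and $Z\lambda(Z)\equiv L(Z)\pmod u$. The following is proved in the Appendix.

\begin{prop}\label{local}
Let $U$ be an affine formal open with special fibre $\operatorname{Spec}R$. Let $(T_i)_{i\in\CJ}$ be the disjoint union of a nonempty finite set of frames on $U$. There are an $\eps$-complete, $\eps$-torsion-free $\Lambda$-algebra $B$, a map $R\to B/u$, and finite projective $B$-modules $N_\tau$, with commuting automorphisms $\gamma_i$, $i\in\CJ$, having the following properties. Put $\partial_i=(\gamma_i-1)/\eps$ and $\nabla_i=\partial_i/u$.
\begin{itemize}
\item[(a)] The data are functorial for log \'etale maps, for prime-to-$p$ isogenies and for adding frames, and $N_\tau$ commutes with the resulting base changes. The $\gamma_i$ of an added frame fix the previous data.
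\item[(b)] $N_\tau/u=\CH_\tau\otimes_RB/u$, with $\gamma_i$ acting on the second factor. Define $\fM_\tau\supset N_\tau$ by letting $u\fM_\tau$ be the preimage of $\CF_\tau\otimes B/u$. There is an equivariant isomorphism $\varphi^*\fM_\tau\simeq N_{\sigma\tau}$.
\item[(c)] For a single frame, $B=R[[\eps]]$ and $N_\tau\simeq\CH_\tau[[\eps]]$, compatibly with (b). The operator $\nabla_i$ preserves both. Modulo $u$ it is $T_i\,\partial/\partial T_i$, acting on $\CH_\tau$ through the Gauss--Manin connection.
\item[(d)] Choose one frame as a base, and let $\CJ'$ index the others. Then $B$ is the completion of a free $R[[\eps]]$-module with basis $x^{\{\bt\}}$, $\bt\in\ZZ_{\ge0}^{\CJ'}$, where $x^{\{0\}}=1$. The basis is compatible with log \'etale pullback. If $B_t$ is the span of the elements with $|\bt|\le t$, then $\partial_iB_t\subset B_{t-1}+uB_t$ for all $i$. For $i\in\CJ'$, modulo $\eps$, $\partial_ix^{\{\bt\}}$ is a unit times $x^{\{\bt-1_i\}}$ plus a combination of the $x^{\{\bt-a1_i\}}$ with $a\ge2$.
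\item[(e)] The map $\Theta=\sum_iL(\partial_i)\otimes\dlog T_i:B/u\to B/u\otimes_R\Omega$ is zero.
\item[(f)] Let $\widetilde U$ be the pro-Kummer \'etale $\widehat\ZZ(1)^\CJ$-cover of $U_C$ obtained by extracting all roots of the $T_i$. There are an equivariant map $B\to\widehat\CO^{\flat+}(\widetilde U)$ and equivariant isomorphisms $N_\tau\otimes_B\widehat\CO^\flat\simeq\LL_\tau\otimes_\FF\widehat\CO^\flat$ over $\widetilde U$, functorial as in (a).
\end{itemize}
\end{prop}

\subsection{A walk in the lowest alcove}\label{walk}
Consider
\[
\Pi=\{z\in(\mathbb R^n)^\Sigma:\ z_{\tau,a}-z_{\tau,a+1}\ge1,\ \ z_{\tau,1}-z_{\tau,n}\le p-1\ \text{ for all }\tau,a\}.
\]
Modulo central weights, $\Pi$ is a product of simplices with integral vertices. Choose a sequence $z^{(0)}=\eta,z^{(1)},\dots,z^{(m)}$ in $\Pi$, where $z^{(j)}$ is obtained from $z^{(j-1)}$ by adding $1$ to one coordinate $(\tau_j,a_j)$. We require that, modulo central weights, it visit every integral point of $\Pi$ and end at $\mu+\eta$. This is possible: a Young diagram can be built row by row, and then completed to a rectangle row by row, without leaving $\Pi$.

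Let $\cL_0$ be the product of powers of the $\det\CH_\tau$ corresponding to the central weight $\mu+\eta-z^{(m)}$, and put
\[
\CW=\cL_0\otimes\CH_{\tau_1}\otimes\dots\otimes\CH_{\tau_m}.
\]
Let $N$ and $\mathbb W$ be the same tensor products formed with the $N_\tau$ and the $\LL_\tau$. Let $J_j$ be the sum of the transpositions of the factors $j'$ and $j$, over all $j'<j$ with $\tau_{j'}=\tau_j$. Put
\[
P_j(Z)=1-\bigl(Z-z^{(j-1)}_{\tau_j,a_j}\bigr)^{p-1},\qquad e_0=P_m(J_m)\cdots P_1(J_1).
\]

We use the following form of translation. Let $\kappa$ be a dominant weight of $GL(r)$ such that the numbers $\kappa_a+1-a$ lie in an interval of length $p-1$, and let $E_{ab}$ denote the matrix units. Then
\begin{equation}\label{pieri}
V_\kappa\otimes\mathrm{St}=\bigoplus_aV_{\kappa+1_a},\qquad\text{and }\sum E_{bc}\otimes E_{cb}\text{ acts on }V_{\kappa+1_a}\text{ by }\kappa_a+1-a,
\end{equation}
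where $a$ runs over the indices with $\kappa+1_a$ dominant. In characteristic zero this is Pieri's rule. It holds over $\FF$ because the eigenvalues are distinct modulo $p$ and Weyl modules in the closed lowest alcove are simple \cite[II.5.6]{Ja}. By induction on $j$, $e_0$ is a projector with image $V_\mu$.

\subsection{The global complex}
In the situation of Proposition \ref{local}, let $N^\nabla\subset N$ be the largest submodule stable under all the $\nabla_i$. Choose a base frame and put $y^{\{\bt\}}=u^{|\bt|}x^{\{\bt\}}$. Then
\begin{equation}\label{basis}
N^\nabla=\prod_\bt y^{\{\bt\}}\,\CW(U)[[\eps]].
\end{equation}
Indeed, the right side is stable by (c), (d) and the rule $\nabla_i(bw)=\nabla_i(b)\gamma_i(w)+b\nabla_i(w)$. Conversely, from an element $w=\sum x^{\{\bt\}}w_\bt$ of $N^\nabla$ remove all terms in which $w_\bt$ has valuation $\ge|\bt|$. If anything remains, take $w_\bt$ of least valuation, with $|\bt|$ maximal among these. By (d), $\partial^\bt w$ has the same valuation as $w_\bt$. This is less than $|\bt|$, contradicting $\nabla^\bt w\in N$.

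Define the Koszul complex
\[
\cC(U)=N^\nabla\otimes\textstyle\bigwedge(\omega_i:i\in\CJ),\qquad \dd=\sum_i\omega_i\nabla_i .
\]
Split the Hodge filtrations on $U$. Give $y^{\{\bt\}}\,w_0\otimes\dots\otimes w_m\,\omega_{i_1}\cdots\omega_{i_e}$ the degree $\nu$ with $\nu_0=|\bt|+e$, and for $j\geq1$ with $\nu_j=1$ if $w_j\in\CF$ and $\nu_j=0$ if $w_j\in\CQ$. By \eqref{basis} this puts $\cC(U)$ in the form $\widehat M$. For $0\le l\le m$ we have
\begin{equation}\label{lattices}
\cC(U)^{(l)}=\fW_l\otimes\textstyle\bigwedge(\omega_i/u),
\end{equation}
where $\fW_l$ is obtained from $N$ by replacing $N_{\tau_j}$ with $\fM_{\tau_j}$ for $1\le j\le l$.

The lattices \eqref{lattices} do not depend on any choice, and $\dd=\sum(\omega_i/u)\partial_i$ preserves them. Hence $\dd$ is admissible. So are changes of base frame or splitting, and the maps in Proposition \ref{local}(a).

The symbol of $\dd$ is the part that lowers $|\bt|$ by one. By (d), its terms with $i\in\CJ'$ form a resolution of the part in which $\bt=0$ and no $\omega_i$ with $i\in\CJ'$ occurs. So the inclusion of the complex of a single frame is a quasi-isomorphism on symbols. The cohomology of the symbol is $(\Omega^\bullet\otimes\gr\CW)(U)$, and its part of degree $\nu$ lies in cohomological degree $\nu_0$.

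This identification does not depend on the frame. It is induced by the reduction $N^\nabla\to N/\eps$, whose image is $\CW(U)$, together with $\omega_i\mapsto\dlog T_i$. This is a chain map on symbols by (e), because $L(\partial_i)\equiv\partial_i\pmod u$ on $B_1$.

Now fix a finite cover of $X$ by affine opens with standard frames. For an affine $U$ contained in one of them, form $\cC(U)$ with all the frames whose domain contains $U$. Let $\cC(X)$ be the total \v Cech complex of this presheaf for a finite cover by such $U$. The cohomology of its symbol is the finite-dimensional space
\[
H'=\bigoplus_eH^*(X_\FF,\Omega^e\otimes\gr\CW)[-e].
\]
By Lemma \ref{perturb}, adding frames or refining the cover changes $\cC(X)$ by an admissible homotopy equivalence. The same construction applies to a proper log scheme that is log \'etale over $X$, with arbitrary frames. We write ${}^\sigma\cC(X)$ for the complex attached to the $\sigma$-translates of $\mu$ and of the walk.

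The theorem will follow from three claims.

\begin{claim}\label{frob}
There is a quasi-isomorphism $\Lambda\otimes_{\varphi,\Lambda}\cC(X)^{(m)}\to{}^\sigma\cC(X)$ that commutes with the $J_j$.
\end{claim}

\begin{claim}\label{etale}
There is a natural isomorphism $H^*(\cC(X))\otimes_\Lambda C^\flat\simeq H^*(S_K,\mathbb W)\otimes_\FF C^\flat$ that commutes with the $J_j$.
\end{claim}

\begin{claim}\label{JM}
There are maps $h_j$ of degree $-1$, preserving both $\cC(X)$ and $\cC(X)^{(m)}$, such that $\tilde J_j=J_j-\dd h_j-h_j\dd$ is admissible. The symbol of $P_m(\tilde J_m)\cdots P_1(\tilde J_1)$ induces a Hecke-equivariant projector of $H'$ onto
\[
H=\bigoplus_IH(I),\qquad H(I)=H^*(X_\FF,\CE_I(\mu))[-\deg I].
\]
The summand $H(I)$ has a single degree $\nu$, and $|\nu|_l=z^{(l)}(I)-\min_{I'}\eta(I')$ for $0\le l\le m$.
\end{claim}

\subsection{Proof of Claim \ref{frob}}
Proposition \ref{local}(b) gives $\varphi^*\fW_m\simeq{}^\sigma N$, after rescaling by a power of $u$ on the rank one factor. Since $\nabla_i\varphi=\varphi\partial_i$, the image of $\fW_m$ lies in ${}^\sigma N^\nabla$, and $\omega_i/u\mapsto\omega_i$ defines a chain map.

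It suffices to check that this is a quasi-isomorphism on each $U$. By Lemma \ref{perturb} we may use one frame, and we may work modulo $\eps$. There $\partial_i$ is an $R$-linear nilpotent operator on $\fW_m/\eps$. On ${}^\sigma N/\eps=R\otimes_{\varphi,R}\fW_m/\eps$ we have $\nabla_i=T_i\,\partial/\partial T_i\otimes1+1\otimes\partial_i$. Decompose $R$ into joint eigenspaces for the $T_i\,\partial/\partial T_i$, whose eigenvalues lie in $\FF_p$. The zero eigenspace is $R^p$, and it gives the source of our map. On every other summand some $\nabla_i$ is invertible, so the Koszul complex is acyclic. \qed

\subsection{Proof of Claim \ref{etale}}
This is the computation of \cite{BMS} with $\eps$ inverted, in the logarithmic setting of \cite{DLLZ}. The Koszul complex of the $\gamma_i-1$ on the pushforward from $\widetilde U$ is a functorial resolution of $\mathbb W\otimes\widehat\CO^\flat$. So (f) gives a natural map
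\[
\cC(X)^{(m)}\widehat\otimes_\Lambda C^\flat\longrightarrow R\Gamma(X_{C,\text{prok\'et}},\mathbb W\otimes\widehat\CO^\flat).
\]
By the primitive comparison theorem and purity \cite[Theorems 6.2.1 and 4.6.1]{DLLZ}, the target has cohomology $H^*(S_K,\mathbb W)\otimes C^\flat$. By Lemma \ref{perturb}, the source has cohomology $H^*(\cC(X))\otimes C^\flat$.

We may again check that the map is a quasi-isomorphism on one $U$ with one standard frame. Then $\widetilde U$ is log affinoid perfectoid, so the Koszul complex computes the target. We have
\[
\widehat\CO^{\flat+}(\widetilde U)=\widehat\bigoplus_\chi\,(R\,\widehat\otimes\,\CO_{C^\flat})\,(T^\flat)^\chi,\qquad\chi\in(\QQ\cap[0,1))^d,
\]
and $\chi=0$ gives the source. If $\chi_i\ne0$, then $\gamma_i$ multiplies $(T^\flat)^\chi$ by a scalar $\zeta$ such that $\zeta-1$ divides $\eps$. On the other hand $\gamma_i\equiv1\pmod{\eps^p}$ on $N$. So on these summands $\gamma_i-1$ has an inverse with denominator at most $\eps$, and their completed sum is acyclic after $\eps$ is inverted. \qed

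\subsection{Proof of Claim \ref{JM}}
Fix $j$ and put $\tau=\tau_j$. By \eqref{KS}, the $\tau$-component of $\dlog T_i$ is an endomorphism $\CH_\tau\to\CQ_\tau\to\CF_\tau\subset\CH_\tau$. Extend it linearly to an endomorphism $E_i$ of $N_\tau$, using a fixed isomorphism (c) for the frame that contains $T_i$. Then $E_i\fM_\tau\subset u\fM_\tau$. Let $E_i$ act on the $j$th tensor factor, let $\iota_i$ be contraction dual to $\omega_i$, and define
\[
h_j=\sum_{i\in\CJ}\iota_i\,E_i\,\lambda(\partial_i).
\]
This commutes with restriction and with adding frames, so it acts on $\cC(X)$.

Each $E_i$ preserves $N^\nabla$, as one sees from \eqref{basis} on taking its own frame as the base. So $J_j$ and $h_j$ preserve $\cC(U)$. By \eqref{lattices} they also preserve $\cC(U)^{(l)}$ for $l\ge j$. It remains to show that $\tilde J_j$ preserves $\cC(U)^{(l)}$ for $0\le l<j$. We have
\[
\dd h_j+h_j\dd=u^{-1}\sum_iE_i\,\partial_i\lambda(\partial_i)+\sum_{i,i'}\omega_{i'}\iota_i\,[\nabla_{i'},E_i]\,\lambda(\partial_i).
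\]
By (a) and (c), $[\nabla_{i'},E_i]$ is the composite of $\gamma_{i'}$ with an endomorphism of the $j$th factor $N_\tau$. So the second sum preserves $\cC(U)^{(l)}$. We must therefore prove
\begin{equation}\label{casimir}
uJ_j\equiv\sum_iE_i\,L(\partial_i)\qquad\text{on }\fW_l/u .
\end{equation}

Work locally, with a basis of $\CH_\tau$ adapted to the filtration. Let $a,a'$ index $\CF_\tau$ and let $b,b'$ index $\CQ_\tau$. Let $\omega_{ab}\in\Omega$ correspond to $E_{ab}$, so that the Kodaira--Spencer map of $\CH_\tau$ is $\theta=\sum\omega_{ab}E_{ba}$.

Since $L(Z+Z'+\eps ZZ')=L(Z)+L(Z')$, the operators $L(\partial_i)$ satisfy the Leibniz rule modulo $u$. By (e), the operator $\Theta=\sum L(\partial_i)\otimes\dlog T_i$ on $\fW_l/u$ is thus $B$-linear, and it is the sum of the contributions of the tensor factors. Factors of type $N$ contribute $0$, by (b). A factor $\fM_\tau$ contributes $\sum uE_{ba}\otimes\omega_{ab}$, by (c). A factor $\fM_{\tau'}$ with $\tau'\ne\tau$ contributes only to the $\tau'$-component of $\Omega$. So the right side of \eqref{casimir} is
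\[
\sum_{j'\le l,\ \tau_{j'}=\tau}\ \sum_{a,b}uE_{ba}^{(j')}E_{ab}^{(j)} .
\]
The transposition of the factors $j'$ and $j$ is $\sum_{x,y}E_{xy}^{(j')}E_{yx}^{(j)}$. Its only terms that fail to preserve $\fW_l$ are those with $j'\le l$ and $(x,y)=(b,a)$. This proves \eqref{casimir}, so $\tilde J_j$ is admissible.

In each degree $\nu$, the local cohomology of the symbol lies in one cohomological degree. So the action of $\tilde J_j$ on $H'$ is induced by an endomorphism of $\Omega^\bullet\otimes\gr\CW$, which we may compute with one frame and modulo $\eps$. There $\dd$ is the de Rham differential and $h_j=\sum\iota_{ab}E_{ab}^{(j)}$. This lowers $\nu_0$ and raises $\nu_j$ by one, so only the term $\theta^{(j)}$ of $\dd$ contributes to the symbol. On the $j$th factor,
\[
\theta h_j+h_j\theta=\sum_{a,b,b'}\omega_{ab}\iota_{ab'}E_{bb'}-\sum_{a,a',b}\omega_{ab}\iota_{a'b}E_{a'a}+s_\tau\operatorname{pr}_{\CF}.
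\]
On $\Omega^\bullet$, the element $E_{aa'}$ acts as $\sum_b\omega_{ab}\iota_{a'b}$ and $E_{b'b}$ acts as $-\sum_a\omega_{ab}\iota_{ab'}$. Hence the symbol of $\tilde J_j$ is
\[
\sum_{b,b'}E_{bb'}\otimes E_{b'b}+\sum_{a,a'}E_{aa'}\otimes E_{a'a}-s_\tau\,(1\otimes\operatorname{pr}_\CF),
\]
where the left factors act on $\Omega^\bullet\otimes\gr\CH_{\tau_1}\otimes\dots\otimes\gr\CH_{\tau_{j-1}}$ and the right factors on $\gr\CH_{\tau_j}$.

Apply \eqref{pieri} to $GL(\CQ_\tau)$ and $GL(\CF_\tau)$. On the summand obtained from a weight $\kappa$ by adding $1$ to its $x$th coordinate, the symbol acts by $(\kappa+\eta)_x$, for both $x\le s_\tau$ and $x>s_\tau$. If $\kappa$ is the weight of $\CE_I(z^{(j-1)}-\eta)$, then $\kappa+\eta$ is a permutation of $z^{(j-1)}$, whose $\tau$-entries are distinct modulo $p$. Thus $P_j$ of the symbol projects
\[
\CE_I(z^{(j-1)}-\eta)\otimes\gr\CH_\tau\quad\text{onto}\quad\CE_I(z^{(j)}-\eta).
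\]
On the image, $\nu_j=1$ if $a_j\in I_\tau$ and $\nu_j=0$ otherwise.

To start the induction, we have $\Omega^e=\bigoplus_{\deg I=e}\CE_I(0)$. This is Kostant's formula in characteristic zero. It holds over $\FF$ by the linkage principle \cite[II.6.17]{Ja}, since the constituents lie in the lowest alcove of the Levi subgroup. The claim follows by induction on $j$. The projector comes from an endomorphism of a representation of the Levi subgroup, so it is Hecke-equivariant. \qed

\subsection{Vanishing of the differential}
Replace $\cC(X)$ by its finite free model $\widehat{H'}$, and transport the $\tilde J_j$ to it. Put $P=P_m(\tilde J_m)\cdots P_1(\tilde J_1)$. Its symbol $\bar e$ is idempotent, so the powers $P^{p^t}$ converge to an admissible idempotent chain map $e$ with symbol $\bar e$. On the cohomology of $\cC(X)$ and of $\cC(X)^{(m)}$, the map $P$ acts as $e_0$, and hence so does $e$.

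Conjugation by $e\bar e+(1-e)(1-\bar e)$, whose symbol is $1$, identifies the image of $e$ with $\widehat H$. We obtain a complex $\CM(\mu)=(\widehat H,\dd)$ in which $\dd$ is admissible with zero symbol. Put $\CM'(\mu)=\CM(\mu)^{(m)}$. These two complexes have the cohomology of $e_0\cC(X)$ and of $e_0\cC(X)^{(m)}$.

\begin{prop}\label{zero}
The differential of $\CM(\mu)$ is zero.
\end{prop}

\begin{proof}
Consider a nonzero component $H(I)\to H(I')\eps^a$, and put $f(z)=z(I)-z(I')$. This linear form vanishes on central weights. The component has valuation $\alpha=a/(p-1)$ in $\CM(\mu)$, and valuation $\alpha'=\alpha-f(\mu+\eta)$ in $\CM'(\mu)$.

By \eqref{adm} and Claim \ref{JM}, $f(z^{(l)})\le\alpha$ for every $l$. The walk visits every vertex of $\Pi$, so $f\le\alpha$ on $\Pi$. By (FL), the point $t(\mu+\eta)$ lies in $\Pi$ for $1\le t\le\frac{p-1}{p-2}$, and in the interior of $\Pi$ when both inequalities are strict. Taking the largest $t$ gives $f(\mu+\eta)\le\frac{p-2}{p-1}\alpha$, that is,
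\begin{equation}\label{slope}
\alpha\le(p-1)\alpha' .
\end{equation}
Moreover $\alpha'>0$. Otherwise $\alpha=0$ and $f(\mu+\eta)=0$, so $f$ is nonpositive on $\Pi$ and vanishes at an interior point. Then $f=0$ and $I=I'$, and the component belongs to the symbol of $\dd$, which is zero.

Thus $\CM'(\mu)$ is minimal, meaning that its differential vanishes modulo $\eps$. By Claim \ref{frob}, $\CM(\sigma\mu)$ is quasi-isomorphic to $\varphi^*\CM'(\mu)$. So its rank is at least that of $\CM(\mu)$. Since $\sigma$ has finite order on $\Sigma$, the ranks are equal, and all the $\CM(\sigma^j\mu)$ are minimal as well.

Let $\beta(\mu)$ and $\beta'(\mu)$ be the least valuations of the entries of the differentials of $\CM(\mu)$ and $\CM'(\mu)$. Quasi-isomorphic minimal complexes are isomorphic, so $\beta(\sigma\mu)=p\beta'(\mu)$. By \eqref{slope} for $\sigma\mu$,
\[
0<p\,\beta'(\mu)=\beta(\sigma\mu)\le(p-1)\,\beta'(\sigma\mu).
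\]
Iterating around the orbit of $\sigma$ shows that $\beta'(\mu)=\infty$.
\end{proof}

\subsection{Hecke operators}
By Proposition \ref{zero} and Claim \ref{etale},
\begin{equation}\label{final}
\widehat H\otimes_\Lambda C^\flat\simeq H^*(S_K,V_\mu\otimes\FF)\otimes_\FF C^\flat
\end{equation}
in each cohomological degree. It remains to compare the Hecke actions.

A Hecke operator has the form $f_{1*}f_2^*$, for two log \'etale maps $f_1,f_2:X_{K'}\to X$ and a prime-to-$p$ isogeny that identifies the two pullbacks of $\CH$ and of $\LL$. Factor $f_1$ through the finite cover $X'\to X$ of Lemma \ref{kummer}. On $X'$ use the pulled-back frames and cover. On $X_{K'}$ use the frames pulled back by both maps together with standard ones, and a sufficiently fine cover. We get maps
\[
\cC(X)\xrightarrow{f_2^*}\cC(X_{K'})\longleftarrow\cC(X')\xrightarrow{\operatorname{tr}}\cC(X).
\]
The middle map is an admissible homotopy equivalence, by Lemmas \ref{kummer} and \ref{perturb}. The last is induced by the trace of the finite flat algebra $B\otimes_{R[[\eps]]}R'[[\eps]]$ over $B$. It is admissible by \eqref{basis}, and its symbol is the coherent trace. Under (f) it becomes the \'etale trace, since after pullback to a Galois closure both are the sum of the conjugates.

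Every $T\in\TT^S$ thus gives an admissible endomorphism of $\widehat{H'}$. Its symbol is the action of $T$ on $H'$, and it induces the action of $T$ on \'etale cohomology. Consequently $eTe$ is an admissible endomorphism of $\widehat H$ with symbol $T|_H$, which corresponds to $T$ under \eqref{final}.

Modulo $\eps$, an admissible endomorphism is block triangular for the filtration by $\sum_l|\nu|_l$, and its symbol is the diagonal. So in each cohomological degree, $T$ has the same characteristic polynomial on $H$ and on $H^*(S_K,V_\mu\otimes\FF)$. Theorem \ref{comparison} follows from the Brauer--Nesbitt theorem. \qed

\appendix
\section{Local rings and modules}

We prove Proposition \ref{local}. The rings are the prismatic envelopes of \cite{BS} over the $q$-de Rham prism, and the modules are reductions of the $q$-connections of \cite{MT}. We construct them directly because we need the estimates in (d) and (e).

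\subsection{The ring $B$}
Let $A=W[[q-1]]$ with $\varphi(q)=q^p$. Put $\xi=(q^p-1)/(q-1)$ and $\delta(f)=(\varphi(f)-f^p)/p$. Then $\delta(\xi)$ is a unit, and $A/p=\Lambda$, with $q-1\mapsto\eps$ and $\xi\mapsto u$. Write $U=\operatorname{Spf}R_0$ and $\tilde R=R_0[[q-1]]$.

By log smoothness, two maps to $U$ that agree modulo a topologically nilpotent ideal $\mathfrak a$ differ by the ratios of their pullbacks of a frame, and these ratios can be any elements of $1+\mathfrak a$. So each frame determines a Frobenius lift of $\tilde R$ with $T_i\mapsto T_i^p$. It also determines automorphisms $\gamma_i$ that commute with this lift, multiply $T_i$ by $q^p$, and fix the other members of the frame.

Consider $(p,\xi)$-complete $A$-algebras on which $p,\xi$ is a regular sequence, with a log structure and a Frobenius lift. Let $\BB$ be universal among those that receive a Frobenius-compatible map from $\tilde R$ for each frame, all these maps being congruent modulo $\xi$. Put $B=\BB/p$. The universal property gives the map $R\to B/u$, the $\gamma_i$, and the functoriality in (a).

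To construct $\BB$, view it as an $\tilde R$-algebra through the base frame. The other maps amount to one ratio $s=1+\xi x_0$ for each $i\in\CJ'$, subject to $\varphi(s)=bs^p$, where $b=T_i^p/\varphi(T_i)\in1+pR_0$. So $\BB$ is the completed tensor product over $\tilde R$ of the rings
\[
P=\tilde R[x_0,x_1,\dots]/(f,\delta f,\delta^2f,\dots),\qquad\delta x_j=x_{j+1},\quad f=\delta(s)-\tfrac{b-1}ps^p,
\]
once we know that these are free over $\tilde R$.

Give $x_j$ degree $p^j$. By induction on $j$,
\[
\delta^jf=\varphi^{j+1}(\xi)\,x_{j+1}+c_jx_j^p+g_j .
\]
Here $c_j\equiv\delta(\varphi^j\xi)$ modulo $(p,q-1)$ is a unit, and $g_j$ is a polynomial in $x_0,\dots,x_j$ of degree at most $p^{j+1}$ in which $x_j$ has exponent less than $p$. For $t=\sum t_jp^j$ with $0\le t_j<p$, put $x^{\{t\}}=\prod x_j^{t_j}$.

Modulo $(p,q-1)$, the relations rewrite each monomial of degree $\le t$ in terms of $x^{\{0\}},\dots,x^{\{t\}}$. By Nakayama's lemma these $t+1$ elements span the image $P_t$ of the polynomials of degree $\le t$. The ring $P$ maps to $(\tilde R\otimes_A\operatorname{Frac}A)[x_0]$, where $P_t$ spans the polynomials of degree $\le t$. So they are a basis of $P_t$. Their products over $i\in\CJ'$ are the $x^{\{\bt\}}$.

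Each $\gamma$ multiplies $s$ by some $g\in1+(q^p-1)\tilde R$, so $\gamma x_0=gx_0+(g-1)/\xi$. The ideals $(q-1)$ and $(q^p-1)$ are stable under $\delta$. Hence $\gamma$ is the identity modulo $q-1$, and on terms of top degree it is the identity modulo $q^p-1$. This says that $\partial P_t\subset P_{t-1}+\xi P_t$, where $\partial=(\gamma-1)/(q-1)$.

The ring $P/(q-1)$ embeds in $R_0[1/p][x_0]$. There $\varphi(x_0)=(bs^p-1)/p$ has leading coefficient divisible by $p$. So the leading coefficient of $x_{j+1}$ is a unit times $p^{-1}$ times the $p$th power of that of $x_j$. It follows that $x^{\{t\}}$ is a unit times $x_0^t/t!$ plus terms of lower degree. The operator $\partial_i$ belonging to $P$ becomes $s\,d/dx_0$. Since $s\equiv1\pmod p$, the operator $d/dx_0$ preserves $P/(q-1)$ and agrees with $\partial_i$ modulo $p$. This proves (d).

Modulo $\xi$, the tensor product of the rings $P$ is $p$-torsion-free, and after inverting $p$ it is generated over $R_0[\zeta_p]$ by the elements $x_0$. The $\partial_i$ are locally nilpotent on it, so $L(\partial_i)=\pi^{-1}\log\gamma_i$ is an $R_0[\zeta_p]$-linear derivation. It is therefore enough to check (e) on the element $x_0$ attached to an index $i$. Write $\dlog T_i=\sum c_{i'}\dlog T_{i'}$ in the base frame. Modulo $\xi$ we have $\partial_ix_0=1$ and $\partial_{i'}x_0=-c_{i'}$, and the remaining operators kill $x_0$. So $\Theta x_0=0$, which proves (e).

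\subsection{The modules $N_\tau$}
We use the following result of Faltings \cite[Theorems 2.6$'$ and 6.2]{Fa}, applied to the compactified universal abelian scheme of \cite{Lan2}. The bundle $\CH$, with its connection, filtration and Frobenius $\phi$, is a logarithmic Fontaine--Laffaille module with weights in $[0,1]$, and its reduction modulo $p$ is associated with $\LL$. See \cite{LYZ} for details on the logarithmic functor, and \cite{In} for a prismatic version of the statement.

Let $B$ be any $\eps$-complete, $\eps$-torsion-free $\Lambda$-algebra. A \emph{window} over $B$, or over $B/u^p$, is a triple $(N,\Fil N,\phi_1)$. Here $N$ is finite projective, $\Fil N$ is the preimage of a direct summand of $N/u$, and $\phi_1:\varphi^*\Fil N\to N$ is an isomorphism.

Reduction modulo $u^p$ is an equivalence on windows, by the usual argument of Wach and Breuil. Objects lift after choosing a decomposition $N=N_1\oplus N_0$ with $\Fil N=N_1\oplus uN_0$. For morphisms, consider the map $f\mapsto\phi_1\circ\varphi^*f\circ\phi_1^{-1}$ on the set of linear lifts of a given morphism. It takes two lifts congruent modulo $u^a$ to two lifts congruent modulo $u^{p(a-1)}$. Since $p(a-1)>a$ for $a\ge p$, it has a unique fixed point.

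Let $\BB^{\rm pd}$ be the $p$-completed divided power envelope of $\xi$ in $\BB$. It is $p$-torsion-free, and its quotient by $p$ and the divided powers of order $\ge p$ is $B/u^p$. Evaluate the crystal $\CH$ on $\BB^{\rm pd}$, with its filtration and $\phi_1=\phi/p$, and pass to this quotient. We get a window over $B/u^p$, and we let $N_\CH$ be its lift to $B$. By the equivalence, the $\gamma_i$ and the endomorphisms by $\CO_F$ lift, and (a) holds. Let $N_\tau$ be the $\tau$-part. With $\fM=u^{-1}\Fil N_\CH$, the map $\varphi(x)=\delta(\xi)^{-1}\phi_1(ux)$ gives (b).

For a single frame, Taylor's formula shows that $\gamma_i$ acts on $N_\tau/u^p$ as $1+\eps^pT_i\,\partial/\partial T_i$ modulo $\eps^{2p}$. As $\eps^{2p}$ divides $u^p$, this gives (c).

Finally, each frame maps $\tilde R$ to $\mathbb A_{\inf}(\widetilde U)$ by $T_i\mapsto[T_i^\flat]$, and the universal property gives $B\to\widehat\CO^{\flat+}(\widetilde U)$. Pass to a universal Kummer \'etale cover. There $\mathbb A_{\rm crys}/(p,\Fil^p)=\widehat\CO^{\flat+}/u^p$. To say that $\CH$ is associated with $\LL$ is to say that $\LL^\vee$ is the group of maps of windows from $N_\CH\otimes\widehat\CO^{\flat+}/u^p$ to this ring, filtered by $(u)$. By the equivalence, $\LL^\vee=\Hom_\varphi(\fM,\widehat\CO^{\flat+})$.

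After inverting $\eps$, the $\varphi$-equivariant linear forms on $\fM$ are the sections of a finite \'etale cover of degree $p^{\operatorname{rank}\fM}=|\LL^\vee|$. This cover is therefore split, and $\fM\otimes\widehat\CO^\flat\simeq\LL\otimes\widehat\CO^\flat$. Taking $\tau$-parts gives (f). \qed

\end{document}
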